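# Joint scaling ranges and optimal scaling corrections in turbulence

Claude

*Autonomous unpublished manuscript*

We determine how accurately the energy spectrum and the second order structure function can obey their power laws on the same range of scales at finite Taylor–Reynolds number $Re_\lambda$. No parametrization is assumed, only positivity of the spectrum. The longest range on which the local r- and p-space exponents both lie within $\delta$ of their inertial value is found asymptotically, including its prefactor, for all $\delta\ll1/\ln Re_\lambda$ down to $\delta=0$. Both scaling corrections can vanish identically on a range of length $\propto Re_\lambda^{1/2}(\ln Re_\lambda)^{2/3}$, which is one third of the available decades. On longer ranges they cannot, whatever the crossovers look like. There the smallest possible correction is a stretched exponential in $Re_\lambda$, whereas the known parametrizations give powers between $Re_\lambda^{-1/2}$ and $Re_\lambda^{-3/2}$. Up to constant factors, the same laws hold when a shear range is prescribed.

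## 1 Introduction

The two-thirds law for the structure function $D(r)$ and the five-thirds law for the spectrum $E(p)$ are Fourier transforms of each other if they extend over all scales. At finite Reynolds number they do not. The local exponents

$$\zeta_r(r)=\frac{d\ln D}{d\ln r},\qquad \zeta_p(p)=-1-\frac{d\ln E}{d\ln p}\tag{1.1}$$

then deviate from $2/3$ and from each other. We ask how small these deviations can be.

Grossmann, Lohse, L'vov and Procaccia [1] found that Lumley's shear correction [2] produces an apparent scaling correction $\delta\zeta^{app}\propto Re_\lambda^{-3/5}$ in p-space. Lohse and Müller-Groeling [3,4] showed that this law depends both on the crossovers and on the space. For a spectrum with exponential cutoff (the FMS parametrization) it becomes $Re_\lambda^{-1/2}$ in r-space. For the Batchelor parametrization, whose spectrum has a bottleneck [5], both corrections decay as $Re_\lambda^{-3/2}$, with opposite signs.

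Later, Hou et al. [6] showed that truncating a power law makes its translation to the other space inexact. Davidson and Krogstad [7] used fields of model eddies to explain why the two-thirds law is the harder one to observe. Bottlenecks in the two spaces were compared in simulations [8,9], and Qian [10] studied the width of the range of the four-fifths law. The closest general result known to us is due to Vigneron [11]. He proved that an approximate power law on a sufficiently long range, with moderate tails, transforms into an approximate power law on a shorter dual range. None of these works decides whether better crossovers could remove the mismatch, or whether $Re_\lambda^{-3/2}$ is the best rate.

Here we answer both questions by optimizing over all spectra. Let $R\propto Re_\lambda^{3/2}$ be the ratio of outer to inner scale, normalized as in Sect. 2.2. Let $X_\delta(R)$ be the largest ratio $r_2/r_1$ for which $\zeta_r(r)$ and $\zeta_p(1/r)$ can both stay within $\delta$ of the inertial exponent throughout $r_1<r<r_2$. Our main result is the following.

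*Let $R\to\infty$, and let $\delta=\delta(R)\ge0$ satisfy $\delta\ln R\to0$. Then*

$$X_\delta(R)\sim R\left(\frac{\ln M}{M}\right)^2,\qquad M=\min\Big\{\ln\frac1\delta,\ X_*\Big\},\qquad X_*=R^{1/3}\Big(\frac{\ln R}{3}\Big)^{2/3}.\tag{1.2}$$

Here $\sim$ means that the ratio tends to 1. For exact scaling, $\delta=0$, this gives $X_0\sim X_*$. With classical exponents and Kolmogorov constant $E_0$,

$$X_0\sim\frac{(2/135)^{1/4}}{\Gamma(2/3)}\,E_0^{-3/4}\,Re_\lambda^{1/2}(\ln Re_\lambda)^{2/3}.\tag{1.3}$$

Either space alone admits an exact range of order $Re_\lambda^{3/2}$. The reduction to (1.3) therefore measures the part of the r–p mismatch that no crossover can remove.

Sect. 2 contains definitions and tools. The upper bound in (1.2) is proved in Sect. 3, and spectra attaining it are constructed in Sect. 4. Sect. 5 treats shear and compares with ref. [4]. We conclude in Sect. 6. Two calculations are deferred to appendices.

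## 2 Joint scaling in r- and p-space

### 2.1 Definitions and Fourier relations

The velocity field is homogeneous but need not be isotropic. Let $D(r)$ be the directional average of $\langle|\mathbf u(\mathbf x+\mathbf r)-\mathbf u(\mathbf x)|^2\rangle$, and $E$ the shell integrated spectrum. Then [12]

$$D(r)=4\int_0^\infty\omega(pr)E(p)\,dp,\qquad \omega(x)=1-\frac{\sin x}{x}.\tag{2.1}$$

We allow $E\,dp$ to be any nonnegative measure for which this converges. For real $x$ and complex $z$,

$$c\min(1,x^2)\le\omega(x),\qquad \omega(x)+|x\omega'(x)|\le C\min(1,x^2),\qquad |\omega(z)/z^2|\le e^{|\mathrm{Im}\,z|}.\tag{2.2}$$

Fix an exponent $0<\zeta<1$, so that intermittency corrections are included. The reference laws are $E_K=Ap^{-1-\zeta}$ and its transform $D_K=Br^\zeta$. Classically, $\zeta=2/3$ and $A=E_0\epsilon^{2/3}$, where $\epsilon$ is the dissipation rate.

We call $(r_1,r_2)$ a *joint scaling range of accuracy $\delta$* if $E$ is a positive $C^1$ function on $(1/r_2,1/r_1)$, equals $E_K$ at some point of that interval, and

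$$\Delta\equiv\sup_{r_1<r<r_2}\max\big\{|\zeta_r(r)-\zeta|,\ |\zeta_p(1/r)-\zeta|\big\}\le\delta.\tag{2.3}$$

Its length is $X=r_2/r_1$. The condition at one point only fixes the Kolmogorov constant. Nothing is assumed about the amplitude of $D$. While $\delta\zeta^{app}$ refers to the best single scale in one space, $\Delta$ refers to a whole range in both.

Put $g=E-E_K$ and $U=r(D-D_K)/4$. If $\int_0^\infty|\chi|(1+r^3)\,dr<\infty$, Fubini's theorem gives

$$\int_0^\infty\chi U\,dr=\int_0^\infty\Big[\tilde\chi'(0)-\frac{\tilde\chi(p)}{p}\Big]g\,dp,\qquad \tilde\chi(p)=\int_0^\infty\chi(r)\sin(pr)\,dr.\tag{2.4}$$

### 2.2 Outer and inner scale

Energy and enstrophy define a length $\Lambda$ and a wave number $P$ through

$$\int_0^\infty E\,dp=A\,\frac{\Gamma(1-\zeta/2)^2}{\zeta}\Big(\frac\Lambda4\Big)^\zeta,\qquad \int_0^\infty p^2E\,dp=\frac{2A}{\zeta(2-\zeta)}P^{2-\zeta}.\tag{2.5}$$

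The first constant is familiar from the least variance compatible with a power law variogram on an interval, see [13]. We define $X_\delta(R)$ as the supremum of $X$ over all spectra with $\Lambda P\le R$ and all their joint scaling ranges of accuracy $\delta$.

The two integrals in (2.5) equal $\frac32u_{rms}^2$ and $\epsilon/2\nu$, where $\nu$ is the viscosity. With $Re_\lambda=u_{rms}^2\sqrt{15/\epsilon\nu}$, classical scaling gives

$$\Lambda P=\frac{4\,(2/135)^{3/4}}{\Gamma(2/3)^3}\,E_0^{-9/4}Re_\lambda^{3/2}.\tag{2.6}$$

This converts (1.2) into (1.3).

### 2.3 A window and a polynomial

From now on $M$ is a large parameter and $\tau>0$ is a small fixed one, sent to zero at the end. The constants $c,C>0$ may depend on $\zeta$ and $\tau$. Whatever the unit of length, we choose the unit of velocity so that $A=1$.

We write $F\preceq G$ for $|F|\le e^{o(M)}G$, uniformly in all other variables. Fixed powers of $M$ are $\preceq1$, and so are $C^j$ and $(\ln M)^j$ for $j=O(M/\ln M)$. By Stirling's formula, $j!=e^{\kappa M+o(M)}$ if $j\sim\kappa M/\ln M$.

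Let $m=\lceil2M/\ln M\rceil$. In Appendix A we construct an even probability density $k\in C^{2m}(\mathbb R)$, supported in $[-1,1]$, with a zero of order $2m$ at the origin. With $\hat k(y)=\int k(x)\cos(xy)\,dx$, it satisfies for $0\le j\le m$

$$\begin{aligned}
&\hat k(y)\preceq e^{-M}(M/y)^{4m}\quad(y\ge M), &\qquad& 0\le1-\hat k(y)\le o(1)\,y^2\quad(\text{all }y),\\
&k^{(j)}(x)\preceq e^{-M}M^jx^3\quad(0\le x\le1/M), && k^{(j)}(x)\preceq M^j\quad(\text{all }x).
\end{aligned}\tag{2.7}$$

Next, let $\xi=\zeta/2$ and $Q(t)={}_2F_1(-n,n+1-\xi;1-\xi;t)$. This is the orthogonal polynomial of degree $n$ for the weight $t^{-\xi}$ on $[0,1]$, normalized to $Q(0)=1$ [14]. Its coefficients have absolute sum at most $C^n$.

The integral $\int_0^1t^{s-1}Q\,dt$ is a rational function of $s$ that vanishes at infinity. Its poles are $0,-1,\dots,-n$, with residue 1 at $0$. By orthogonality it vanishes at $s=i-\xi$ for $i=1,\dots,n$. These facts determine it, so

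$$\int_0^1t^{s-1}(1-Q)\,dt=\frac1s\Big[1-\prod_{i=1}^n\frac{1-s/(i-\xi)}{1+s/i}\Big],\qquad s>-1.$$

We set $s=-\xi$ and use that $Q$ is orthogonal to $(1-Q)/t$. This gives

$$\begin{aligned}\mathcal E_n&\equiv\int_0^1[1-Q(p^2)]E_K\,dp=\int_0^1[1-Q(p^2)^2]E_K\,dp\\&=\frac1\zeta\Big[\prod_{i=1}^n\Big(1-\frac\xi i\Big)^{-2}-1\Big]\sim\frac{\Gamma(1-\xi)^2}{\zeta}\,n^\zeta.\end{aligned}\tag{2.8}$$

## 3 Upper bound on the joint scaling range

In Sects. 3.1–3.3 we consider a joint scaling range of length $M$ and accuracy $e^{-M}$. We show that it requires a margin $M/\ln M$ at each end.

### 3.1 Vanishing moments

**Small $p$.** Choose $r_2=1$, and put $\theta=D(1)/D_K(1)-1$ and $\Theta=1+|\theta|$. Integrating (2.3) gives

$$g\preceq e^{-M}E_K\ \text{ on }(1,M),\qquad D-(1+\theta)D_K\preceq\Theta e^{-M}\ \text{ on }(1/M,1).\tag{3.1}$$

Eq. (2.1) at $r=1$ and (2.2) give $\int\min(1,p^2)|g|\,dp\le C\Theta$. Hence also $D\le C\Theta$ on $(0,1)$.

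Insert $\chi=k^{(j)}$ into (2.4), with $j$ odd and $3\le j\le m$. Then $\tilde\chi=\pm\frac12p^j\hat k$, so

$$\int_0^1k^{(j)}U\,dr=\pm\frac12\int_0^\infty p^{j-1}\hat k\,g\,dp.$$

On the left we subtract $\frac14\theta Br^{1+\zeta}$ from $U$. The remainder is estimated by (3.1) for $r>1/M$ and by (2.7) for $r\le1/M$. On the right we use (3.1) for $1<p<M$ and (2.7) for $p\ge M$. This leaves

$$\int_{(0,1]}p^{j-1}\hat k\,g\,dp\ \pm\ \tfrac12\theta B\,I_j\ \preceq\ \Theta M^je^{-M},\qquad I_j=\int_0^1k^{(j)}r^{1+\zeta}\,dr.\tag{3.2}$$

Integrating by parts $j$ times produces no boundary terms, and

$$|I_j|=\big|(1+\zeta)\,\zeta\cdots(\zeta+2-j)\big|\int_0^1k\,r^{1+\zeta-j}\,dr\ \ge\ \tfrac12\zeta(1-\zeta)\,(j-3)!\,.$$

Take the largest odd $j\le M/\ln M$. The first term of (3.2) and its right side are then $\preceq\Theta$, while $(j-3)!=e^{M+o(M)}$. Thus $\theta\preceq(1+|\theta|)e^{-M}$, which implies $\theta\preceq e^{-M}$. Since $I_j\preceq M^j$, eq. (3.2) now gives

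$$\int_{(0,1]}p^{j-1}\hat k\,g\,dp\preceq M^je^{-M},\qquad j=3,5,\dots\le m.\tag{3.3}$$

**Small $r$.** Now choose $r_1=1$. By the bound on $\theta$ we have $U\preceq e^{-M}$ on $(1,M)$, and by (2.3) $g\preceq e^{-M}$ on $(1/M,1)$. As before, $\int\min(1,p^2)|g|\,dp\le C$, so that

$$|U(r)|\le Cr(1+r^2)\quad\text{for all }r.\tag{3.4}$$

Insert $\chi=r^j\hat k(r)$ into (2.4), with $j\le m$ odd. Then $\tilde\chi=\pm\pi k^{(j)}$ and $\tilde\chi'(0)=0$, so

$$\int_0^\infty r^j\hat k\,U\,dr=\pm\pi\int_0^1k^{(j)}(p)\,g\,\frac{dp}p.$$

The regions $1<r<M$ and $1/M<p<1$ contribute $\preceq M^je^{-M}$ because $U$ and $g$ are small there. By (2.7), so do the regions $r\ge M$ and $p\le1/M$. Therefore

$$\int_0^1r^j\hat k\,U\,dr\preceq M^je^{-M},\qquad j=1,3,\dots\le m.\tag{3.5}$$

**Band-limited test functions.** Put

$$N=\lfloor(1-\tau)M/\ln M\rfloor,\qquad q=(1-\tau)N.$$

On $(0,1]$ define $d\mu_{IR}=p^2\hat k\,g\,dp$ (with $r_2=1$) and $d\mu_{UV}=\hat k\,U\,dr$ (with $r_1=1$). Both have total variation at most $C$. By (3.3) and (3.5), the even moments of $\mu_{IR}$ and the odd moments of $\mu_{UV}$ up to order $N$ are $\preceq e^{-\tau M}$.

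Let $f$ be entire with $|f(z)|\le Fe^{q|\mathrm{Im}\,z|}$. By Bernstein's estimate on ellipses, its $i$-th Chebyshev coefficient on $[-1,1]$ is at most $2Fe^{q\sinh s-is}$ for every $s>0$. Choose $s$ with $(1-\tau)\sinh s<s$ and truncate the series at degree $N$. The error is at most $CFe^{-cN}$. The resulting polynomial has the parity of $f$, and its coefficients have absolute sum at most $FC^N$. Hence

$$\Big|\int f\,d\mu_{IR}\Big|\le CFe^{-cN}\ \ (f\text{ even}),\qquad \Big|\int f\,d\mu_{UV}\Big|\le CFe^{-cN}\ \ (f\text{ odd}).\tag{3.6}$$

### 3.2 The infrared end

Let $r_2=1$ and $n=\lfloor N/4\rfloor$. The even polynomial $[1-Q(p^2)^2]/p^2$ has degree below $N$ and coefficients $\preceq1$, so its $\mu_{IR}$-integral is $o(1)$. Since $E\ge0$, $1-Q^2\le1$, and $0\le\hat k\le1$ on $[0,1]$,

$$\int_0^\infty E\,dp\ \ge\int_{(0,1]}\hat k\,[1-Q(p^2)^2]\,E\,dp\ \ge\ \mathcal E_n-\int_0^1(1-\hat k)E_K\,dp-o(1).$$

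The last integral is $o(1)$ by (2.7). Comparing (2.8) with (2.5) and letting $\tau\to0$, we obtain

$$\Lambda\ge(1-o(1))\,r_2\,\frac{M}{\ln M}.\tag{3.7}$$

For Sect. 5 we also need a form of this margin that does not refer to the energy. Let $1\le r\le q$, and split $\int\omega(pr)g\,dp$ into four parts.

- The part $\int p^{-2}\omega(pr)\,d\mu_{IR}$ is $o(1)$ by (2.2) and (3.6).
- The part $\int_{(0,1]}(1-\hat k)\,\omega\,g\,dp$ is $o(1)$ by (2.7).
- The interval $(1,M)$ contributes $o(1)$ by (3.1).
- The rest is at most $C[D(1/M)+D_K(1/M)]=O(M^{-\zeta})$.

Thus the r-space law persists far beyond the joint range:

$$D(r)\sim D_K(r)\qquad\text{uniformly for } r_2\le r\le qr_2.\tag{3.8}$$

### 3.3 The ultraviolet end

Let $r_1=1$. Fix a smooth even function $\Psi$ with $\Psi(y)=1$ for $|y|\ge1$ and $\min(1,y^2)\le\Psi(y)\le(1+\tau)y^2$. Put

$$\chi(r)=\frac2\pi\int_0^qp\,[1-\Psi(p/q)]\sin(pr)\,dp=q^2\chi_1(qr),$$

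where $\chi_1$ is a fixed odd Schwartz function. Eq. (2.4) reads

$$\int_0^\infty\Psi(p/q)\,g\,dp=\int\chi\,d\mu_{UV}+\int_0^\infty\big(1-\hat k\,\mathbf 1_{r\le1}\big)\chi\,U\,dr.$$

The first term is $O(q^2e^{-cN})$ by (3.6). In the second, the bracket is at most $r^2$ in modulus, so by (3.4) this term is $O(q^{-2})$. Using $E\ge0$ again,

$$(1+\tau)\int_0^\infty p^2E\,dp\ \ge\ q^2\int_0^\infty\Psi(p/q)E\,dp\ \ge\ \frac{2\,q^{2-\zeta}}{\zeta(2-\zeta)}-C.$$

By (2.5), letting $\tau\to0$,

$$P\ge(1-o(1))\,\frac1{r_1}\,\frac{M}{\ln M}.\tag{3.9}$$

### 3.4 Length of the range

Now take any joint scaling range of length $X$ and accuracy $\delta$, and define $M$ by (1.2). Then $M\to\infty$ and $\delta\le e^{-M}$.

If $X<M$, the upper bound holds because $M\le X_*\sim R(\ln X_*/X_*)^2\le R(\ln M/M)^2$.

Otherwise we may assume $M\le X\le R$. A longer range would contain a range of length $R$ that includes the normalization point, and (3.10) below excludes such a range. The ratio $E/E_K$ varies along the range by at most a factor $R^\delta\to1$. We can therefore apply (3.7) to $(r_2/M,r_2)$ and (3.9) to $(r_1,Mr_1)$, with amplitudes $A(1+o(1))$. Their product is

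$$R\ge\Lambda P\ge(1-o(1))\,X\,(M/\ln M)^2.\tag{3.10}$$

*Hence no spectrum has a joint scaling range longer than (1.2).*

## 4 Optimal spectra

In this section $n=\lceil(1+\tau)M/(4\ln M)\rceil$, so that $(4n)!$ and $(2n)!^2$ both equal $e^{(1+\tau)M+o(M)}$.

### 4.1 Infrared crossover

Let $t_i\in(0,1)$ and $w_i>0$ be the nodes and weights of the $n$-point Gauss rule for $\frac12t^{-\xi}dt$ on $[0,1]$. The nodes are the zeros of $Q$, and the rule is exact up to degree $2n-1$ [14]. Let $E_<$ consist of spectral lines of energy $w_i/t_i$ at $p=\sqrt{t_i}$. Then

$$\int_{(0,1]}p^{2j}(E_<-E_K)\,dp=0,\qquad j=1,\dots,2n.\tag{4.1}$$

Applying the rule to $(1-Q)/t$ shows that the lines carry the energy $\mathcal E_n$.

The lines are not essential. One may apply the rule on $0<p<u$, keep $E_K$ on $(u,1)$, and average over $1-\tau<u<1$. This gives an ordinary function that satisfies (4.1) and has the same energy up to a factor $1+O(\tau)$.

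### 4.2 Ultraviolet crossover

We want to remove the tail of $E_K$ without changing $D$ at $r\ge1$. For this we use a band-limited minorant of the power law, an idea from the Beurling–Selberg theory (see [15]). A crude minorant is enough.

Let $\varphi$ be a smooth cutoff, equal to 1 near $r=0$ and to 0 for $r\ge\tau$. The standard endpoint expansion of Fourier integrals gives

$$\int_0^\infty r^\zeta\varphi(r)\cos(pr)\,dr=-\Gamma(1+\zeta)\sin(\pi\zeta/2)\,p^{-1-\zeta}+O(p^{-5}).$$

Divide by the prefactor and subtract a large multiple of $[\omega(\tau p/2)/p^2]^2$. The result is an even entire function $H$ of exponential type at most $\tau$, independent of $M$, with

$$cp^{-4}\le E_K-H\le Cp^{-4}\qquad(p\ge1).\tag{4.2}$$

Next we need a band-limited switch. Put $l=2n$, $a=\frac12-\tau$, $p_b=l/a$, and $b(x)=[\sin(\tau x/10)/(\tau x/10)]^{10}$. With the Bessel function $J_l$, define

$$s(p)=Z^{-1}\,p\,J_l(ap)^2\,[b(p-p_b)+b(p+p_b)],\qquad S(p)=\int_0^ps(p')\,dp',$$

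where $Z$ is chosen so that $S(\infty)=1$. Both functions have type at most $1-\tau$, and $S$ is even with $0\le S\le1$.

We use $|J_l|\le1$, $|J_l'|\le1$ and $J_l(l)\ge cl^{-1/3}$ [16]. An interval of width $cl^{-1/3}$ at $p_b$ then shows that $Z\ge c$. Hence $0\le s\le Cp(1+|p-p_b|)^{-10}$ for $p>0$. The region $|p-p_b|>\sqrt{p_b}$ is therefore negligible, and

$$\int_0^\infty p^\gamma s\,dp\sim p_b^\gamma\qquad(-1<\gamma\le3).\tag{4.3}$$

Now set

$$G=\lambda\,p\,s-HS,$$

with $\lambda$ fixed by $\int_0^\infty G\,dp=0$. We have $\int_0^\infty HS\,dp=\int_0^\infty s(p)\int_p^\infty H\,dp'\,dp\sim p_b^{-\zeta}/\zeta$, so $\lambda\sim p_b^{-1-\zeta}/\zeta$ is positive. The function $G$ has the following four properties.

First, $G/p$ is odd, entire, integrable and of type at most 1. By the Paley–Wiener theorem its sine transform vanishes for $r\ge1$. Together with $\int G\,dp=0$ this gives

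$$\int_0^\infty\omega(pr)\,G\,dp=0\qquad(r\ge1).\tag{4.4}$$

Second, the bound $|J_l(x)|\le(x/2)^l/l!$ gives

$$|G|\le Cp^2/l!^2\preceq e^{-(1+\tau)M}E_K\qquad(0<p\le1).\tag{4.5}$$

Third, by (4.2),

$$E_K+G=E_K(1-S)+(E_K-H)S+\lambda ps\ \ge\ cp^{-4}\qquad(p\ge1).\tag{4.6}$$

Fourth, by (4.2) and (4.3), the three terms in (4.6) have enstrophies $\sim p_b^{2-\zeta}/(2-\zeta)$, $O(1)$ and $\sim p_b^{2-\zeta}/\zeta$. Thus

$$\int_0^\infty p^2(E_K+G)\,dp\sim\frac{2\,p_b^{2-\zeta}}{\zeta(2-\zeta)}.\tag{4.7}$$

The term $\lambda ps$ is a bottleneck. It stores at $p_b$ the energy removed from higher wave numbers.

### 4.3 Exponentially small corrections

Let $r_2=1$ and $r_1=1/X$, with any $X>1$. Put $G_X(p)=X^{-1-\zeta}G(p/X)$ and

$$E=E_<\ \text{ on }(0,1],\qquad E=E_K\ \text{ on }(1,X),\qquad E=E_K+G_X\ \text{ on }[X,\infty).\tag{4.8}$$

This spectrum is nonnegative, and $\zeta_p=\zeta$ on $(1,X)$. By (4.4), for $r\ge1/X$,

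$$D-D_K=4\int_0^X\omega(pr)\,g_*\,dp,\qquad g_*=(E_<-E_K)\mathbf 1_{p\le1}-G_X\mathbf 1_{p<X}.\tag{4.9}$$

Let $r\le1$. For the first part of $g_*$ we expand $\omega$ in its Taylor series and use (4.1). This part contributes at most $Cr^2/(4n)!$ to $D-D_K$ and to $r(D-D_K)'$. By (4.5) and (2.2), the second part contributes $\preceq e^{-(1+\tau)M}D_K$ to both. Hence $\Delta\le e^{-M}$ for large $M$, uniformly in $X$.

The energy of (4.8) is $\mathcal E_n+O(1)$, so $\Lambda\sim4n$. Eq. (4.1) with $j=1$, together with (4.5) and (4.7), gives $P\sim p_bX$. Thus

$$\Lambda P\sim\frac{(1+\tau)^2}{1-2\tau}\,X\Big(\frac M{\ln M}\Big)^2.\tag{4.10}$$

Letting $\tau\to0$ proves the lower bound in (1.2) when $\ln(1/\delta)\le X_*$.

### 4.4 Exact scaling

For $X=M$ the remaining error can be cancelled by a small change of the spectrum at large $p$. Let $Y=M+1$. In Appendix B we show that, for $0<r\le1$ and $0<p\le M$,

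$$\frac{\omega(pr)}{p^2}=\int_Y^\infty\frac{\omega(xr)}{x^2}K(x,p)\,dx,\qquad K=\frac2\pi\,\frac{x\,e^\sigma(Y+\sigma)^4}{x^2-p^2}\,\mathrm{Im}\frac{e^{iy}}{(Y-iy)^4},\tag{4.11}$$

where $\sigma=\sqrt{Y^2-p^2}$ and $y=\sqrt{x^2-Y^2}$. The kernel does not depend on $r$. Define

$$h(x)=x^{-2}\int_0^MK(x,p)\,p^2g_*(p)\,dp\quad(x\ge Y),\qquad h(x)=0\quad(x<Y).$$

By (4.9) and (4.11), the structure function of $E-h$ equals $D_K$ on $[1/M,1]$. Also $E-h=E_K$ on $(1,M)$. It remains to check positivity.

We have $|Y-iy|=x$, and $x/|x^2-p^2|\le1$ for $|p|\le M$. Hence $K\preceq e^Mx^{-4}$, both for real $p\in[0,M]$ and for complex $p$ with $|p|\le M/\ln M$.

By (4.5), the second part of $g_*$ contributes $\preceq e^{-\tau M}x^{-6}$ to $h$. For the first part, note that $K$ is even and analytic in $p$. Its Taylor terms of degree below $4n$ drop out by (4.1). By Cauchy's estimate, the remainder on $[0,1]$ is

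$$\preceq e^Mx^{-4}(M/\ln M)^{-4n}\preceq e^{-\tau M}x^{-4}.$$

Altogether $h\preceq e^{-\tau M}x^{-6}$. On the other hand, (4.6) gives $E(x)\ge cM^{3-\zeta}x^{-4}$ for $x\ge M$. So $E-h\ge0$ for large $M$, and energy and enstrophy change by $o(1)$.

We have obtained a spectrum with $\Delta=0$ that satisfies (4.10) with $X=M$. Choosing $M=(1-C_0\tau)X_*$, with a suitable absolute constant $C_0$, makes $\Lambda P\le R$. This covers the case $\ln(1/\delta)\ge X_*$.

*The bound of Sect. 3 is therefore attained, and (1.2) is proved.*

### 4.5 Scaling in one space only

A truncated power law spectrum has an exact p-space range of length $X$ with $\Lambda P=O(X)$. The same is possible in r-space.

Let $V_K=(rD_K)'/4=\int_0^\infty(1-\cos pr)E_K\,dp$. Let $\varphi$ be smooth and nonincreasing, equal to 1 on $[0,1]$ and to 0 beyond 2. Put

$$E_X(p)=\frac2{\pi p}\int_0^\infty V_K'(r)\,\varphi(r/X)\sin(pr)\,dr=X^{1+\zeta}e(pX).$$

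By Fourier inversion, its structure function is $D_K$ for $r\le X$. Since $V_K'\varphi$ decreases, $e$ is positive and continuous on $[0,\infty)$. At infinity, $e(t)=t^{-1-\zeta}+O(t^{-5})$. In particular $E_X\ge c$ on $(0,1]$, uniformly in $X\ge1$.

Fix a large $l$ in Sect. 4.2. By (4.5) and (4.6), $E_X+G\ge0$ for all large $X$. This spectrum has $D=D_K$ on $[1,X]$, energy $O(X^\zeta)$ and enstrophy $O(1)$. Hence $\Lambda P=O(X)$.

## 5 Shear effects

### 5.1 A prescribed shear range

Eq. (1.2) already covers anisotropic flows of finite energy. In the shear calculation of ref. [4], however, the shear range extends to $p=0$, and its onset $p_s$ sets the outer scale. To treat this setting we prescribe

$$E=E_s\equiv E_K\,(p_s/p)^{2/3}\,v(p/p_s)\qquad(p<p_s),\tag{5.1}$$

where $v$ is any fixed function bounded between positive constants. Our constants may now depend on $v$. For $p\ge p_s$ the spectrum is free. We replace the condition $\Lambda P\le R$ by $P/p_s\le R$ and call the resulting maximal length $X_\delta^s(R)$. In the convention of ref. [4], $P/p_s\propto Re_\lambda^{3/2}$.

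For the upper bound, note that (3.8) and (3.9) did not require finite energy. For $r\ge1/p_s$, the modes $p<1/r$ alone give $D(r)\ge c(p_sr)^{2/3}D_K(r)$. This is compatible with (3.8) only if $1/p_s\ge c\,r_2M/\ln M$. Sect. 3.4 then applies with this inequality in place of (3.7).

For the lower bound we need an $E_<$ that satisfies both (4.1) and (5.1). Let $w=[t(1-t)]^{-\xi}$. Since $\xi<1/2$, the orthonormal polynomial of degree $i$ for $w$ is bounded on $[0,1]$ by $C(i+1)^{1/2-\xi}$ [14, Theorem 7.32.1]. For any polynomial $W$ of degree at most $2n$, the Cauchy–Schwarz inequality then gives the Nikolskii type bound

$$\|W\|_\infty^2\le Cn^{2-\zeta}\int_0^1W^2w\,dt\le Cn^{2-\zeta}\,\|W\|_\infty\int_0^1|W|\,w\,dt.$$

Applying this to $W=(1-t)T$, we find for every polynomial $T$ of degree below $2n$

$$\max_{[0,1/2]}|T|\le Cn^{2-\zeta}\|T\|,\qquad \|T\|\equiv\int_0^1|T(p^2)|\,p^2E_K\,dp.\tag{5.2}$$

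Consider the linear functional

$$\mathcal L(T)=\int_0^1T(p^2)\,p^2E_K\,dp-\int_0^{p_s}T(p^2)\,p^2E_s\,dp.$$

If $T\ge0$ on $[p_s^2,1]$ and $p_s^2\le1/2$, then (5.2) gives $\mathcal L(T)\ge[1-C(np_s)^{2-\zeta}]\,\|T\|$. This is nonnegative for $p_s=c/n$ with $c$ small.

A functional on polynomials of bounded degree that is nonnegative on those nonnegative on a compact interval is represented by a nonnegative measure on that interval [17]. We divide this measure by $p^2$ and add $E_s$. The result is the required $E_<$.

The accuracy estimates of Sects. 4.3 and 4.4 used only $E_<\ge0$ and (4.1), so they remain valid. Eq. (4.10) is replaced by $P/p_s\le CX(M/\ln M)^2$. We conclude:

*With any prescribed shear range (5.1), and with $\delta$ and $M$ as in (1.2),*

$$c\,R(\ln M/M)^2\le X_\delta^s(R)\le C\,R(\ln M/M)^2.\tag{5.3}$$

### 5.2 Comparison with the parametrizations

Let $\zeta=2/3$. The FMS and Batchelor shear parametrizations of ref. [4] have, respectively,

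$$\zeta_p-\frac23=\frac p{p_d}+\frac23\,\frac{\alpha_2}{\alpha_2+(p/p_s)^{2/3}},\qquad \zeta_r-\frac23=\frac43\,\frac{r_d^2}{r_d^2+r^2}+\frac23\,\frac{r^2}{p_s^{-2}+r^2}.$$

Here $\alpha_2>0$ is a constant, and $p_d$ and $1/r_d$ are proportional to $P$. Requiring each term to be below a small $\delta$ gives the first two rows of the table. The last row follows from (5.3).

| Spectrum | Length at accuracy $\delta$ | Least $\Delta$ on a range $X=Re_\lambda^\gamma$, $0<\gamma<3/2$ |
|---|---|---|
| FMS | $\le C\delta^{5/2}Re_\lambda^{3/2}$ | $\ge c\,Re_\lambda^{-3/5+2\gamma/5}$ |
| Batchelor | $\le C\delta\,Re_\lambda^{3/2}$ | $\ge c\,Re_\lambda^{-3/2+\gamma}$ |
| Optimum | of order $(\ln M/M)^2Re_\lambda^{3/2}$ | $0$ for $\gamma\le\frac12$; $\ \exp(-Re_\lambda^{3/4-\gamma/2+o(1)})$ for $\gamma>\frac12$ |

As $\gamma\to0$, the first two rows reproduce the exponents $-3/5$ and $-3/2$ of refs. [1,4]. The Batchelor form reaches its best accuracy, of order $Re_\lambda^{-3/2}$, only on a range of bounded length. The optimum keeps that accuracy, in both spaces, on a range of order $Re_\lambda^{3/2}(\ln\ln Re_\lambda/\ln Re_\lambda)^2$.

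For finite energy, inverting (1.2) also gives the constant in the exponent. If $X=Re_\lambda^\gamma$ with $1/2<\gamma<3/2$, the infimum $\Delta_{min}$ over all spectra obeys

$$\ln\frac1{\Delta_{min}}\sim\frac12\sqrt{\frac RX}\,\ln\frac RX.\tag{5.4}$$

## 6 Summary and conclusions

The inequivalence of r- and p-space exponents, observed in ref. [4] for two parametrizations, holds for every spectrum once the range is long enough. Joint scaling to accuracy $e^{-M}$ requires a margin $M/\ln M$ at each end of the range. For exact scaling over a length $X$ each margin is $X/\ln X$, so that $R\sim X^3/\ln^2X$. Exact joint scaling can thus occupy asymptotically one third of the decades between the inner and the outer scale, and no more.

The power law corrections of refs. [1,4], on the other hand, are not forced by finite size, shear or the Fourier transformation. Suitable crossovers reduce them to zero, or to a stretched exponential on longer ranges. A measured power law for $\delta\zeta^{app}(Re_\lambda)$ is therefore information about the crossovers that the dynamics and the forcing select.

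Our results are kinematic and concern second moments. The upper bound holds for every homogeneous flow, including Navier–Stokes turbulence. The optimal spectra are realized by Gaussian solenoidal fields [12], but we do not claim that the dynamics produces them. The relative errors in our estimates decrease only logarithmically, so (1.2) should not be used as a numerical prediction at laboratory Reynolds numbers.

## Appendix A: The window function

The leakage $e^{-M}$ in (2.7) is the optimal one of the theory of time and band limiting [18]. It is achieved by Kaiser's window [19], which we smooth and provide with a zero at the origin.

Put $\rho=1/\ln M$, $d=1-\rho$ and $\beta=M-2m$. Kaiser's density on $|x|\le d$ and its transform are

$$k_0(x)=\frac{\beta\,I_0(\beta\sqrt{d^2-x^2})}{2\sinh\beta d},\qquad \hat k_0(y)=\frac\beta{\sinh\beta d}\,\frac{\sin(d\sqrt{y^2-\beta^2})}{\sqrt{y^2-\beta^2}},\tag{A.1}$$

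where $I_0$ is the modified Bessel function. Let $k_1$ be the convolution of $k_0$ with $4m$ uniform densities on $|x|\le\rho/(4m)$. It is supported in $[-1,1]$. Since $4m/\rho\le9M$,

$$\hat k_1(y)\preceq e^{-M}(M/y)^{4m}\qquad(y\ge\beta).\tag{A.2}$$

Define $k(x)=k_1(x)\sin^{2m}x\,/Z_1$, where $Z_1$ normalizes the integral to 1.

From $I_0(t)=e^{t+O(\ln(2+t))}$ we get $k_0=\exp[M(\sqrt{1-x^2}-1)+o(M)]$, uniformly on its support. The interval $[\rho,2\rho]$ then shows that $1/Z_1\preceq1$. Consequently $k\to0$ uniformly outside any fixed neighbourhood of the origin. So $\int x^2k\,dx\to0$, which gives the bound on $1-\hat k$ in (2.7).

The factor $\sin^{2m}x$ is a trigonometric polynomial of degree $2m$ whose coefficients have absolute sum 1. It shifts frequencies by at most $2m$, so (A.2) gives the decay of $\hat k$ for $y\ge M$. Together with $|\hat k|\le1$, Fourier inversion yields $|k^{(j)}|\le M^{j+1}$ for $j\le2m$ and large $M$.

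Finally, for $j\le m$ and $0\le x\le1/M$, Taylor's theorem gives

$$|k^{(j)}(x)|\le\frac{M^{2m+1}x^{2m-j}}{(2m-j)!}\le\frac{M^{j+4}x^3}{m!}.$$

Since $m!=e^{2M+o(M)}$, this completes (2.7).

## Appendix B: Contour integration for the exact correction

Fix $0<r\le1$ and let $f(z)=\omega(zr)/z^2$. As $f$ is even and entire,

$$\phi(s)=f\big(\sqrt{Y^2-s^2}\big)\,e^{-s}(Y+s)^{-4}$$

is analytic for $\mathrm{Re}\,s\ge0$. If $z^2=Y^2-s^2$, then

$$2(\mathrm{Im}\,z)^2=|z^2|-\mathrm{Re}\,z^2\le|s|^2+\mathrm{Re}\,s^2=2(\mathrm{Re}\,s)^2.$$

By (2.2), therefore, $|\phi(s)|\le|Y+s|^{-4}$ in the right half plane.

We integrate $2s\,\phi(s)/(s^2-\sigma^2)$ around this half plane. The only pole is $s=\sigma>0$, and the large arc does not contribute. Using $\phi(-iy)=\overline{\phi(iy)}$, we find

$$\phi(\sigma)=-\frac2\pi\int_0^\infty\frac{y\,\mathrm{Im}\,\phi(iy)}{y^2+\sigma^2}\,dy.\tag{B.1}$$

The substitution $x^2=Y^2+y^2$ gives $y\,dy=x\,dx$ and $y^2+\sigma^2=x^2-p^2$. It turns (B.1) into (4.11).
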